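\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand\dd{{\mathrm d}}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BS{\mathbb{S}}
\newcommand\BB{\mathbb{B}}
\newcommand\CW{\mathcal{W}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Lagrangian Willmore Problem in Higher Dimensions]{The Willmore Problem for Lagrangian Submanifolds\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Clifford torus is known to minimize the Willmore energy among closed, oriented Lagrangian surfaces in $\BC^2$. We solve the corresponding problem in every dimension $n\geq3$: we determine the least value of $\int|H|^n$ among closed, immersed Lagrangians in $\BC^n$ of minimal Maslov number at least $n$. For $n=2$ this condition is orientability.

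The least value is attained, and every minimizer is embedded and $O(n)$-invariant. The minimizer is the Lie sphere $\BS^1\cdot\BS^{n-1}$ if and only if $n\leq4$. We also find the sharp lower bound for Lagrangians of zero Maslov class, in particular for Lagrangian spheres. When $n\geq3$, it is smaller than the energy of the Whitney sphere.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Total Mean Curvature}

Let $F$ be an immersion of a closed, connected $n$-manifold $L$ into a Euclidean space, and let $H$ be the trace of its second fundamental form. The total mean curvature, or Willmore energy, is the scale invariant quantity
\begin{align*}
 \CW(F)=\frac1{n^n}\int_L|H|^n\,\dd V~.
\end{align*}
Extending theorems of Fenchel, Borsuk and Willmore, B.-Y.~Chen \cite{Chen} proved that $\CW\geq|\BS^n|$, the volume of the unit $n$-sphere. The Willmore problem asks for the best bound within a class of immersions that does not contain the round sphere. For tori in $\BR^3$ the answer is $2\pi^2$, by the theorem of Marques and Neves \cite{MN}. Much of the theory for surfaces rests on the conformal invariance of $\CW$, which is lost when $n\geq3$.

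\subsection{Lagrangian Submanifolds}

For $n\geq2$, the Lagrangian immersions into $\BC^n$ form such a class. Minicozzi \cite{Min} showed that $\CW$ has a smooth minimizer among Lagrangian tori in $\BC^2$, and conjectured that it is the Clifford torus. This was recently confirmed by Lee and Yeon.

\begin{thm}[\cite{LY}]\label{thm_LY}
 A closed, oriented, immersed Lagrangian surface in $\BC^2$ has $\CW\geq2\pi^2$. Equality holds only for the Clifford torus, up to rigid motions and scaling.
\end{thm}

The Maslov class of a Lagrangian immersion is a homomorphism $\pi_1(L)\to\BZ$. The positive generator $N$ of its image is the \emph{minimal Maslov number}, and we set $N=\infty$ if the class vanishes. Since the Maslov class reduces to $w_1(L)$ modulo $2$, the surfaces of Theorem \ref{thm_LY} have $N\geq2$. The condition $N\geq n$ will play the role of orientability in dimension $n$. It holds for every simply connected $L$, and for the following two classical examples.
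\begin{itemize}
 \item The \emph{Lie sphere} $\Lambda_n=\{e^{i\phi}x:\phi\in\BR,\ x\in\BS^{n-1}\subset\BR^n\}$ is embedded, and has $N=n$ and $\CW=\pi|\BS^{n-1}|$. For $n=2$ it is the Clifford torus. By a theorem of Oh \cite{Oh}, no closed, embedded, monotone Lagrangian in $\BC^n$ has a larger $N$.
 \item The \emph{Whitney sphere} is obtained by rotating a lemniscate. It has $N=\infty$ and $\CW=\frac12(1+\frac2n)^n|\BS^n|$. It is usually regarded as the Lagrangian counterpart of the round sphere; see \cite{RU}. For $n=2$ it minimizes $\CW$ among Lagrangian spheres, by the inequality of Li and Yau \cite{LiYau}.
\end{itemize}
We know of no earlier sharp lower bound for $\CW$ on either of the corresponding classes of Lagrangians when $n\geq3$.

\subsection{Sharp Bounds in Higher Dimensions}

All immersions are smooth, and we write $p=n-1$ throughout. For $0\leq a\leq1$, let
\begin{align}\label{def_S}
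 S(a)=np\iint_{\{\cos^p\psi\;w^p(n-pw)>a\}}\cos^p\psi\;w^p\,\dd w\,\dd\psi~,
\end{align}
where $|\psi|<\frac\pi2$ and $0<w<\frac np$. With $|\BB^n|$ the volume of the unit ball in $\BR^n$, set
\begin{align}\label{def_W}
 f(a)=n\pi a+S(a)\quad\text{and}\quad W_n=|\BB^n|\min_{0\leq a\leq1}f(a)~.
\end{align}
Two Lagrangians are called \emph{similar} if they differ by a unitary map, a translation and a dilation.

\begin{thm}\label{thm_main}
 Let $n\geq3$, and let $F:L\to\BC^n$ be a Lagrangian immersion of a closed, connected manifold with $n\leq N\leq\infty$. Then $\CW(F)\geq W_n$, and this value is attained. Moreover:
 \begin{enumerate}
 \item If $n=3$ or $4$, then $W_n=\pi|\BS^{n-1}|$. Equality holds if and only if $F$ is an embedding whose image is similar to $\Lambda_n$.
 \item If $n\geq5$, then $W_n<\pi|\BS^{n-1}|$. Equality holds if and only if $F$ is an embedding whose image is similar to the $O(n)$-invariant Lagrangian $\Lambda_{n,a}$ of Construction \ref{const_min}, for a minimum point $a\in(0,1)$ of $f$.
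 \end{enumerate}
\end{thm}

When the Maslov class vanishes, the best constant is larger and has a closed form.

\begin{thm}\label{thm_zero}
 Let $n\geq3$, and let $F:L\to\BC^n$ be a Lagrangian immersion of a closed, connected manifold with zero Maslov class. Then
 \begin{align*}
 \CW(F)>\Big(\frac n{n-1}\Big)^{n-1}|\BS^n|~.
 \end{align*}
 The right hand side is the infimum of $\CW$ over the Lagrangian immersions of $\BS^n$.
\end{thm}

Both proofs slice $L$ along the level sets of the Lagrangian angle. Integrating a primitive of the holomorphic volume form over the slices produces a locally convex plane curve, and an isoperimetric inequality bounds $\CW$ from below by a functional of that curve. This scheme is due to Lee and Yeon \cite{LY} for $n=2$. We carry it to higher dimensions with Almgren's isoperimetric inequality \cite{Alm}.

In \cite{LY} the problem is first reduced to embedded tori, for which the curve turns once and bounds a convex body. Here the curve turns through an angle of $N\pi$, and circles need not be optimal. The main new step is Proposition \ref{prop_positive}, which compares an arbitrary curve with the orbits of a planar Hamiltonian system. The change of behavior after $n=4$ comes from the periods of these orbits. A similar phenomenon occurs for the Yamabe problem on $\BS^1\times\BS^{n-1}$; see Schoen \cite{Sch}.

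The two theorems decide the status of the classical examples.

\begin{cor}\label{cor_ex}
 Let $n\geq3$. The Lie sphere minimizes $\CW$ in its Lagrangian isotopy class if and only if $n\leq4$. The Whitney sphere does not minimize $\CW$ among Lagrangian spheres.
\end{cor}

We do not find the sharp bound when $N<n$. This case is discussed in section \ref{sec_small}.

\section{Preliminaries}

\subsection{Lagrangian angle}\label{sec_angle}

Let $\Omega=\dd z_1\wedge\cdots\wedge\dd z_n$. We use two facts from \cite[sec.~III]{HL}. First, $|\Omega|\leq1$ on every unit simple $n$-vector, with equality exactly on the Lagrangian planes. Second, if $F^*\Omega=e^{i\theta}\dd V$ locally on a Lagrangian immersion, then $H=J\nabla\theta$. The function $e^{2i\theta}$ is defined on all of $L$, and the Maslov class is its winding number.

Let $\tilde L\to L$ be the covering associated with the kernel of the Maslov class. Fix a real-valued branch of $\theta$ on $\tilde L$, and orient $\tilde L$ by $\dd V=e^{-i\theta}F^*\Omega$. If $N=\infty$, then $\tilde L=L$, and we set $I=\theta(L)$. If $N<\infty$, we set
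\begin{align*}
 T=N\pi\quad\text{and}\quad I=[0,T]~.
\end{align*}
In this case, a generator of the deck group adds $T$ to $\theta$ and multiplies $\dd V$ by $e^{iT}=\pm1$. Thus $\theta:\tilde L\to\BR$ is proper and onto.

\subsection{The isoperimetric inequality}

\begin{thm}[Almgren \cite{Alm}]\label{thm_Alm}
 Let $C$ be a nonzero, compactly supported, integral $(n-1)$-cycle in a Euclidean space, and let $D$ be an integral current of least mass with $\partial D=C$. Then
 \begin{align*}
 \mathbf M(C)^n\geq n^n|\BB^n|\,\mathbf M(D)^{n-1}~.
 \end{align*}
 Equality holds only if $C$ is a round sphere of multiplicity one and $D$ is the flat disk it bounds.
\end{thm}

\subsection{Rotationally invariant Lagrangians}

\begin{const}\label{const_rot}
 Let $h>0$ be a smooth function on an interval, with $\rho=h''+h>0$. The curve $z=e^{it}(h'-ih)$ avoids the origin, and $z'=\rho e^{it}$. Let $\gamma$ be a continuous $n$-th root of $z$, and put
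 \begin{align*}
 F_h(t,x)=\gamma(t)\,x\quad\text{for }x\in\BS^{n-1}\subset\BR^n~.
 \end{align*}
 This is a Lagrangian immersion whose angle is $\arg(\gamma^p\gamma')=t$. Hence $|H|=1/|\gamma'|$ and $\dd V=|\gamma|^p|\gamma'|\,\dd t\,\dd x$. Since $|\gamma|/|\gamma'|=n|z|/\rho$,
 \begin{align}\label{W_rot}
 \CW(F_h)=|\BB^n|\int\Big(\frac{\sqrt{h^2+h'^2}}{\rho}\Big)^p\dd t~.
 \end{align}
\end{const}

\section{Level Sets of the Lagrangian Angle}

In this section we show that \eqref{W_rot} persists, as an inequality, for an arbitrary Lagrangian immersion of a closed, connected manifold. For $n=2$, compare \cite[sec.~3, 4 and 6]{LY}.

Let $\nu=\theta_*(\dd V)$, which is a locally finite measure on $\BR$. The critical values of $\theta$ form a closed null set. For a regular value $t$, orient $C_t=\theta^{-1}(t)$ as the boundary of $\{\theta\leq t\}$. By the coarea formula, the absolutely continuous part of $\nu$ has density
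\begin{align*}
 \rho(t)=\int_{C_t}\frac1{|H|}~,
\end{align*}
which is positive almost everywhere on $I$. Choose $\lambda$ with $\dd\lambda=\Omega$, and define
\begin{align*}
 z(t)=\int_{C_t}F^*\lambda\quad\text{and}\quad h(t)=\re\big(ie^{-it}z(t)\big)~.
\end{align*}

\begin{lem}\label{lem_h}
 The function $h$ extends to a Lipschitz function on $\BR$ with
 \begin{align*}
 h''+h=\nu\quad\text{and}\quad z=e^{it}(h'-ih)~.
 \end{align*}
 It is $T$-periodic if $N<\infty$, and vanishes outside $I$ if $N=\infty$.
\end{lem}
\begin{proof}
 For regular values $t_0<t_1$, Stokes' theorem gives $z(t_1)-z(t_0)=\int_{(t_0,t_1]}e^{it}\dd\nu$. So $z$ extends to a right-continuous function of locally bounded variation with $z'=e^{it}\nu$. The function $\xi=ie^{-it}z$ then obeys $\xi'=-i\xi+i\nu$. The real part of this equation says that $\xi=h+ih'$, and the imaginary part says that $h''+h=\nu$. If $N<\infty$, section \ref{sec_angle} shows that $z(t+T)=e^{iT}z(t)$, and so $\xi$ is periodic. If $N=\infty$, then $C_t$ is empty for $t\notin I$.
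\end{proof}

Define the \emph{reduced energy}
\begin{align}\label{def_E}
 E(h)=\int_I\Big(\frac{\sqrt{h^2+h'^2}}{\rho}\Big)^p\dd t~.
\end{align}

\begin{prop}\label{prop_slice}
 We have $\CW(F)\geq|\BB^n|\,E(h)$. If equality holds, then for almost every $t\in I$,
 \begin{enumerate}
 \item $F$ maps $C_t$ diffeomorphically onto a round sphere in an affine Lagrangian plane;
 \item $|H|=n|\BB^n|^{1/n}|z(t)|^{p/n}/\rho(t)$ at every point of $C_t$.
 \end{enumerate}
\end{prop}
\begin{proof}
 Let $t\in I$ be a regular value, and let $D$ be a least mass filling of the cycle $F_\#C_t$. Then $|z(t)|=|\int_D\Omega|\leq\mathbf M(D)$ and $\mathbf M(F_\#C_t)\leq|C_t|$. By Theorem \ref{thm_Alm} and H\"older's inequality,
 \begin{align}\label{slice}
 n^n|\BB^n|\,|z(t)|^p\leq|C_t|^n\leq\rho(t)^p\int_{C_t}|H|^p~.
 \end{align}
 Since $\int_L|H|^n\dd V=\int_I\big(\int_{C_t}|H|^p\big)\dd t$, the inequality follows.

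 If equality holds, it holds throughout \eqref{slice} for almost every $t$. For such $t$, the function $|H|$ is constant on $C_t$ and equals $|C_t|/\rho(t)$. This is (ii). Also, $F_\#C_t$ is a round sphere, and its disk satisfies $|\int_D\Omega|=\mathbf M(D)$, so the disk is Lagrangian. Because $\mathbf M(F_\#C_t)=|C_t|$, no part of $C_t$ is cancelled, and $F(C_t)$ lies in that sphere. Therefore $F|_{C_t}$ is a Riemannian covering of the sphere. Comparing volumes shows that it has one sheet.
\end{proof}

\section{A Planar Hamiltonian System}

\subsection{The orbits}

On the rectangle $\{|\psi|<\frac\pi2,\ 0<w<\frac np\}$, consider the function
\begin{align*}
 c(\psi)\,s(w)~,\quad\text{where}\quad c(\psi)=\cos^p\psi\quad\text{and}\quad s(w)=w^p(n-pw)~.
\end{align*}
Note that $s'(w)=np\,w^{p-1}(1-w)$. Hence $cs$ vanishes on the boundary, and its only critical point is the nondegenerate maximum $(0,1)$, where its value is $1$. For $\sigma\in[0,1]$, denote the two roots of $s(w)=\sigma$ in $[0,\frac np]$ by $w_-(\sigma)\leq1\leq w_+(\sigma)$.

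With respect to the area form $np\,c\,w^p\,\dd\psi\wedge\dd w$, the Hamiltonian system of $cs$ is
\begin{align}\label{ODE}
 \psi'=\frac1w-1~,\qquad w'=\frac{n-pw}{n}\tan\psi~.
\end{align}
For $0<a<1$, the level set $\{cs=a\}$ is a closed orbit. Let $P(a)$ be its period. By \eqref{def_S}, it encloses the area
\begin{align}\label{S_w}
 S(a)=\int_{\{c>a\}}p\,c\,\big(w_+^n(a/c)-w_-^n(a/c)\big)\,\dd\psi~.
\end{align}
The function $S$ is continuous on $[0,1]$, with
\begin{align}\label{S_ends}
 S(1)=0\quad\text{and}\quad S(0)=K\int_{-\pi/2}^{\pi/2}c\,\dd\psi~,\quad\text{where }K=\frac{n^n}{p^p}~.
\end{align}
In particular, $|\BB^n|S(0)=(\frac np)^p|\BS^n|$ and $|\BB^n|f(1)=\pi|\BS^{n-1}|$. The coarea formula gives $S'=-P$ on $(0,1)$, so that
\begin{align}\label{f_prime}
 f'(a)=n\pi-P(a)~.
\end{align}

\begin{const}\label{const_min}
 Suppose that $a=1$, or that $0<a<1$ and $P(a)=n\pi$. Let $(\psi,w)$ solve \eqref{ODE} with $cs=a$, and put $h_a=(n-pw)^{-n/p}$. This function is $n\pi$-periodic, and \eqref{ODE} gives
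 \begin{align*}
 \frac{h_a'}{h_a}=\tan\psi~,\qquad h_a''+h_a=\frac{h_a}{w\cos^2\psi}>0~.
 \end{align*}
 In Construction \ref{const_rot}, $\arg z=t+\psi-\frac\pi2$ is strictly increasing, and $\gamma(t+n\pi)=-\gamma(t)$. Hence $F_{h_a}$ descends to a Lagrangian embedding of
 \begin{align*}
 (\BR\times\BS^{n-1})\big/\big((t,x)\sim(t+n\pi,-x)\big)
 \end{align*}
 with $N=n$. We denote its image by $\Lambda_{n,a}$. Note that $\Lambda_{n,1}=\Lambda_n$.

 The integrand of \eqref{W_rot} is $cw^p=a-p\,c\,w^n\psi'$. Integrating over a period and using \eqref{S_w}, we obtain $\CW(\Lambda_{n,a})=|\BB^n|f(a)$.
\end{const}

\subsection{The minimum of $f$}

\begin{lem}\label{lem_high}
 The function $f$ does not attain its minimum at $a=0$. If $n\geq5$, it does not attain it at $a=1$ either.
\end{lem}
\begin{proof}
 The derivative of $pw_+^n$ in $\sigma$ is $w_+/(1-w_+)\leq-n$, and so $pw_+^n\leq K-n\sigma$. From $\sigma\leq nw_-^p$ we get $w_-^n\geq(\sigma/n)^{n/p}$. The interval $\{c>a\}$ has length $\pi-2\arcsin a^{1/p}$. Thus \eqref{S_w} and \eqref{S_ends} give
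 \begin{align*}
 f(a)-f(0)\leq2na\arcsin a^{1/p}-p\Big(\frac an\Big)^{n/p}\int_{\{c>a\}}\frac{\dd\psi}{\cos\psi}~.
 \end{align*}
 As $a\to0$, the first term is $O(a^{n/p})$ while the integral diverges. So $f(a)<f(0)$ for small $a>0$.

 The linearization of \eqref{ODE} at $(0,1)$ is $\psi''=-\psi/n$. Hence $P(a)\to2\pi\sqrt n$ as $a\to1$. If $n\geq5$, this limit is less than $n\pi$, and $f'>0$ near $a=1$.
\end{proof}

When $n=4$, the limit $2\pi\sqrt n$ equals $n\pi$. That case of the next lemma relies on an exact identity between the turning points of an orbit.

\begin{lem}\label{lem_low}
 If $n=3$ or $4$, then $P(a)>n\pi$ for every $a\in(0,1)$. Consequently, $a=1$ is the only minimum point of $f$.
\end{lem}
\begin{proof}
 Along the orbit, let $Z=(n-pw)^{-2/p}$. Then $\frac n2Z'=Z\tan\psi$, and $cs=a$ reads $\sec^2\psi=a^{-2/p}w^2/Z$. It follows that
 \begin{align*}
 \frac{n^2}4Z'^2=\Phi(Z)-Z^2~,\quad\text{where}\quad\Phi(Z)=\frac{Z\,(n-Z^{-p/2})^2}{p^2a^{2/p}}~.
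 \end{align*}
 The function $Z$ moves monotonically between its extreme values $Z_\pm=m\pm r$, where $0<r<m$. Let $Q=(Z-Z_-)(Z_+-Z)$, and write $\Phi-Z^2=Q-R$. Then $R(Z_\pm)=0$ and $R''=-\Phi''$. By the convexity of $x\mapsto x^{-1/2}$,
 \begin{align*}
 \frac{P(a)}n=\int_{Z_-}^{Z_+}\frac{\dd Z}{\sqrt{Q-R}}\geq\pi+\frac12\int_{Z_-}^{Z_+}\frac{R\,\dd Z}{Q^{3/2}}=\pi+\frac1{2r^2}\int_{Z_-}^{Z_+}\Phi''\sqrt Q\,\dd Z~.
 \end{align*}
 In the last step we used $(\sqrt Q)''=-r^2Q^{-3/2}$ and integrated by parts twice. The boundary terms vanish because $R=O(Q)$. It suffices to show that the last integral is positive. Up to a positive constant factor, $\Phi''$ equals
 \begin{align}\label{Phi2}
 (p-1)Z^{-p-1}-\frac{n(p-2)}2Z^{-\frac p2-1}~.
 \end{align}
 For $n=3$ this is $Z^{-3}$, and we are done.

 For $n=4$, it is $2(Z^{-4}-Z^{-5/2})$. With $J_k=\int_{Z_-}^{Z_+}Z^{-k}\sqrt Q\,\dd Z$, we must show that $J_4>J_{5/2}$. Let $G=\sqrt{Z_-Z_+}$. Differentiating the elementary formula
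 \begin{align*}
 \int_{Z_-}^{Z_+}\frac{\sqrt Q}{Z+x}\,\dd Z=\pi\Big(m+x-\sqrt{(m+x)^2-r^2}\Big)
 \end{align*}
 at $x=0$ gives
 \begin{align*}
 J_2=\frac{\pi r^2}{G(m+G)}~,\qquad J_3=\frac{\pi r^2}{2G^3}~,\qquad J_4=\frac{\pi r^2m}{2G^5}~.
 \end{align*}
 Put $g_\pm=\sqrt{Z_\pm}$. Since $\Phi(Z_\pm)=Z_\pm^2$ and $w>0$, the function $4g^{-1}-g^{-4}$ takes the same value at $g_+$ and $g_-$. Equivalently,
 \begin{align*}
 4G^3=(g_++g_-)(g_+^2+g_-^2)~.
 \end{align*}
 Squaring gives $2G^6=m^2(m+G)$, which says that $J_4^2=J_2J_3$. By the Cauchy--Schwarz inequality, $J_2J_3>J_{5/2}^2$. The last assertion of the lemma follows from \eqref{f_prime}.
\end{proof}

\section{Estimates of the Reduced Energy}

Let $h$ be the function of Lemma \ref{lem_h}, with $h'$ taken to be right-continuous. On $\{h>0\}$, define
\begin{align*}
 \psi=\arctan\frac{h'}h\quad\text{and}\quad q=\frac{\rho\cos^2\psi}h~.
\end{align*}
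The distributional derivative of $\tan\psi$ is $\nu/h-\sec^2\psi$. So $\psi$ has locally bounded variation, and the singular part of its derivative is non-negative. This singular part vanishes exactly when that of $\nu$ does. From now on, $\psi'$ denotes the density of the absolutely continuous part. Then
\begin{align}\label{integrand}
 \psi'=q-1\quad\text{and}\quad\Big(\frac{\sqrt{h^2+h'^2}}\rho\Big)^p=c(\psi)\,q^{-p}~.
\end{align}

Two elementary inequalities will be used. First, for any continuous function $M\geq0$ and any interval $[t_0,t_1]\subset\{h>0\}$, the chain rule for functions of bounded variation \cite[sec.~3.10]{AFP} gives
\begin{align}\label{chain}
 \int_{t_0}^{t_1}M(\psi)\,\psi'\,\dd t\leq\int_{\psi(t_0)}^{\psi(t_1)}M\,\dd\psi~.
\end{align}
If $M>0$, equality forces $\psi$ to be absolutely continuous on $[t_0,t_1]$. Second, the graph of $q^{-p}$ lies above its tangent lines. That is, for every $w\geq0$,
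\begin{align}\label{tangent}
 q^{-p}\geq s(w)-p\,w^n\,\psi'~,
\end{align}
with equality only if $qw=1$.

\begin{prop}\label{prop_zero}
 If $h$ is not everywhere positive, then $E(h)\geq S(0)$. If $N=\infty$ and equality holds, then after a translation of $t$, we have $I=[-\frac{n\pi}2,\frac{n\pi}2]$, and $h$ is a positive multiple of $\cos^n(t/n)$ on $I$.
\end{prop}
\begin{proof}
 Integrating $h''+h=\nu$ shows that $\int_Ih\,\dd t>0$. Thus $\{h>0\}$ has a bounded component $(t_-,t_+)$. It lies in $I$ if $N=\infty$, and has length at most $T$ otherwise. Since $\log h\to-\infty$ at both ends, $\psi$ tends to $\frac\pi2$ along a sequence $t_0\downarrow t_-$, and to $-\frac\pi2$ along a sequence $t_1\uparrow t_+$. Apply \eqref{tangent} with $w=\frac np$, and then \eqref{chain}:
 \begin{align*}
 E(h)\geq\int_{t_0}^{t_1}c\,q^{-p}\,\dd t\geq-K\int_{t_0}^{t_1}c\,\psi'\,\dd t\geq K\int_{\psi(t_1)}^{\psi(t_0)}c\,\dd\psi~.
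 \end{align*}
 The right hand side tends to $S(0)$.

 If equality holds, $\psi$ is locally absolutely continuous on $(t_-,t_+)$ with $\psi'=-\frac1n$. This determines $t_+-t_-=n\pi$ and the form of $h$ there. Moreover, the integrand of \eqref{def_E} vanishes on the rest of $I$. So $h$, and with it $\rho$, vanishes on $I\setminus[t_-,t_+]$. Since $\rho>0$ almost everywhere on $I$, we get $I=[t_-,t_+]$.
\end{proof}

\begin{prop}\label{prop_positive}
 If $h$ is everywhere positive, so that $N<\infty$, there is an $a\in(0,1]$ such that
 \begin{align}\label{main_est}
 E(h)\geq aT+S(a)~.
 \end{align}
 If in addition $N\geq n$ and $E(h)=\min f$, then $N=n$, the number $a$ is a minimum point of $f$, and $h$ is a positive multiple of a translate of $h_a$.
\end{prop}
\begin{proof}
 If $h$ is constant, then $E(h)=T$, and both assertions hold with $a=1$. Suppose that $h$ is not constant. By periodicity,
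 \begin{align}\label{mean}
 \int_0^T\tan\psi\,\dd t=0~.
 \end{align}
 Hence $\mathcal J=[\inf\psi,\sup\psi]$ is a compact subinterval of $(-\frac\pi2,\frac\pi2)$ with $0$ in its interior.

 \textit{The choice of $a$}. Regard $c|_{\mathcal J}$ as a function of $\tan\psi$, and take a supporting line of its convex envelope at $0$:
 \begin{align*}
 \ell(\psi)=a+b\tan\psi~.
 \end{align*}
 Since $c$ is positive and has a strict maximum at $0$, we have $0<a<1$. Moreover, $\ell\leq c$ on $\mathcal J$, with equality at some points $\psi_1<0<\psi_2$. It follows that $\ell>0$ on $[\psi_1,\psi_2]$.

 \textit{A lower bound by an area}. Define continuous functions $0\leq M_-\leq M_+$ on $\mathcal J$ by
 \begin{align*}
 M_\pm=p\,c\;w_\pm^n\big(\max\{\ell,0\}/c\big)~.
 \end{align*}
 Use \eqref{tangent} with $w_+$ where $\psi'<0$, and with $w_-$ where $\psi'\geq0$. This yields
 \begin{align}\label{pointwise}
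 c\,q^{-p}\geq\ell-M_-\,\psi'+(M_+-M_-)\max\{-\psi',0\}~.
 \end{align}
 We integrate over a period. The first term gives $aT$ by \eqref{mean}. The second gives a non-negative amount by \eqref{chain}. For the third, apply \eqref{chain} with $t_0<t_1\leq t_0+T$, letting $\psi(t_0)\to\sup\psi$ and $\psi(t_1)\to\inf\psi$. Altogether,
 \begin{align*}
 E(h)\geq aT+\int_{\psi_1}^{\psi_2}(M_+-M_-)\,\dd\psi=aT+np\iint_Uc\,w^p\,\dd w\,\dd\psi~,
 \end{align*}
 where $U=\{(\psi,w):\psi_1<\psi<\psi_2,\ 0<w<\frac np,\ c(\psi)s(w)>\ell(\psi)\}$.

 \textit{The area is least when $b=0$}. Fix $w$ with $s=s(w)>a$, and define $\beta_0>0$ by $c(\beta_0)s=a$. The inequality $cs>\ell$ holds at $0$ and fails at $\psi_1$ and $\psi_2$. So it holds on an interval $(-\beta_1,\beta_2)\subset(\psi_1,\psi_2)$ around $0$, with equality at both ends:
 \begin{align*}
 c(\beta_1)s=a-b\tan\beta_1~,\qquad c(\beta_2)s=a+b\tan\beta_2~.
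 \end{align*}
 Eliminating $b$ gives $\sum_{j=1}^2\big(c(\beta_0)-c(\beta_j)\big)\cot\beta_j=0$. On the other hand, $c=-\frac1p\frac{\dd c}{\dd\psi}\cot\psi$, and $\cot$ is decreasing. Therefore
 \begin{align*}
 \int_{\beta_0}^{\beta_j}c\,\dd\psi\geq\frac1p\big(c(\beta_0)-c(\beta_j)\big)\cot\beta_j~,
 \end{align*}
 whether $\beta_j\geq\beta_0$ or $\beta_j\leq\beta_0$, and the inequality is strict unless $\beta_j=\beta_0$. Summing over $j$, we find
 \begin{align*}
 \int_{-\beta_1}^{\beta_2}c\,\dd\psi\geq\int_{-\beta_0}^{\beta_0}c\,\dd\psi~,
 \end{align*}
 with equality only if $b=0$. Now integrate against $np\,w^p\dd w$. The area of $U$ is at least $S(a)$, which proves \eqref{main_est}.

 \textit{The case of equality}. Suppose that $T\geq n\pi$ and $E(h)=\min f$. Since $aT+S(a)\geq f(a)$ and $a>0$, we must have $T=n\pi$ and $f(a)=\min f$. By \eqref{f_prime}, $P(a)=T$. Also, every inequality above is an equality. Thus $b=0$ and $\mathcal J=\{c\geq a\}$. Since $M_->0$, the function $\psi$ is absolutely continuous. By the equality case of \eqref{tangent}, almost everywhere
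 \begin{align*}
 \psi'=\frac1{w_-(a/c)}-1\quad\text{where }\psi'\geq0~,\qquad\psi'=\frac1{w_+(a/c)}-1\quad\text{where }\psi'<0~.
 \end{align*}
 These are the speeds on the two halves of the orbit $\{cs=a\}$. In one period, $\psi$ has to cross $\mathcal J$ upward and downward, and at these speeds the two crossings alone take the time $P(a)=T$. Hence $\psi$ neither pauses nor turns back, and it agrees with the solution of \eqref{ODE} up to a translation of $t$. Since $h'/h=\tan\psi$, the proposition follows.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm_main}]
 \textit{The inequality}. If $h$ is not everywhere positive, Proposition \ref{prop_zero} and Lemma \ref{lem_high} give $E(h)\geq f(0)>\min f$. Otherwise, Proposition \ref{prop_positive} gives $E(h)\geq\min f$. By Proposition \ref{prop_slice}, $\CW(F)\geq W_n$.

 \textit{Existence of minimizers}. If $n=3$ or $4$, the only minimum point of $f$ is $a=1$, by Lemma \ref{lem_low}. If $n\geq5$, every minimum point lies in $(0,1)$ by Lemma \ref{lem_high}, and satisfies $P(a)=n\pi$ by \eqref{f_prime}. In both cases, Construction \ref{const_min} provides an embedded Lagrangian with $N=n$ and $\CW=W_n$. The claims about the value of $W_n$ follow from $|\BB^n|f(1)=\pi|\BS^{n-1}|$.

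 \textit{Rigidity}. Suppose that $\CW(F)=W_n$. By Proposition \ref{prop_positive}, $N=n$, and $h$ is a multiple of a translate of $h_a$ for a minimum point $a$. In particular, $\nu$ has a smooth, positive density. Call $t$ \emph{good} if the conclusions of Proposition \ref{prop_slice} hold for $C_t$. Almost every $t$ is good. Since $\nu$ is absolutely continuous, the good level sets are dense in $\tilde L$. By (ii) of that proposition and continuity, $|H|$ is a smooth, positive function of $\theta$.

 Fix a good value $t_0$. The flow of $\nabla\theta/|\nabla\theta|^2$ identifies $\tilde L$ with $\BR\times C_{t_0}$, in such a way that $\theta=t$ and $\partial_tF$ is orthogonal to $F(C_t)$.

 Let $t$ be good, and let $x_0(t)$ be the center of the sphere $F(C_t)$. Each of the vectors $F-x_0(t)$ and $\partial_tF$ spans a Lagrangian plane together with the tangent space of this sphere. Both are orthogonal to that tangent space, and so both lie in its Hermitian orthogonal complement, which is a complex line. Hence
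 \begin{align}\label{center}
 F-x_0(t)=\zeta\,\partial_tF
 \end{align}
 for some function $\zeta:C_t\to\BC\setminus\{0\}$. The lengths of the two vectors are constant on $C_t$, and so are the Lagrangian angles of the two planes. Since $C_t$ is connected, $\zeta$ is constant.

 Let $\bar F(t)$ be the average of $F(t,\cdot)$ with respect to the round measure of $C_{t_0}$, and let $\hat F=F-\bar F$. By \eqref{center}, for every good $t$,
 \begin{align*}
 \partial_t\hat F=k(t)\,\hat F~,\quad\text{where}\quad k=\frac{\langle\partial_t\hat F,\hat F\rangle_{L^2(C_{t_0};\BC^n)}}{\|\hat F\|^2_{L^2(C_{t_0};\BC^n)}}~.
 \end{align*}
 The function $k$ is smooth, so this equation holds for all $t$. Thus $\hat F(t,\cdot)$ is a complex multiple of $\hat F(t_0,\cdot)$, and $x_0(t)=\bar F(t)$. Averaging \eqref{center} then shows that $\bar F$ is constant. After a translation and a unitary map, $F(t,x)=\gamma(t)x$ with $x\in\BS^{n-1}\subset\BR^n$.

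 For such a map, $z(t)$ is a constant multiple of $\gamma(t)^n$. So $F(L)$ is similar to $\Lambda_{n,a}$. The deck group of $\tilde L\to L$ shifts $t$ by multiples of $n\pi$, and therefore $F$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_zero}]
 \textit{The inequality}. Here $h$ has compact support. By Propositions \ref{prop_slice} and \ref{prop_zero},
 \begin{align*}
 \CW(F)\geq|\BB^n|S(0)=\Big(\frac np\Big)^p|\BS^n|~.
 \end{align*}
 Suppose that equality holds. After a unitary rotation, $\min\theta=-\frac{n\pi}2$ and $h$ is a multiple of $\cos^n(t/n)$. Then $|z|$ and $\rho$ are multiples of $\cos^{n-1}(t/n)$ and $\cos^{n-2}(t/n)$. By Proposition \ref{prop_slice} (ii), $|\nabla\theta|$ equals a fixed positive multiple of $\cos^{1/n}(t/n)$ on almost every $C_t$. However, a smooth function on a closed manifold satisfies $|\nabla\theta|^2\leq C(\theta-\min\theta)$ for some constant $C$. As $\frac2n<1$, this is a contradiction near the minimum.

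 \textit{Sharpness}. Apply Construction \ref{const_rot} to $h=\cos^n(t/n)$ on $|t|<\frac{n\pi}2$. Then $\psi=-t/n$, and \eqref{W_rot} and \eqref{integrand} give $\CW(F_h)=|\BB^n|S(0)$. Up to a rotation, $\gamma$ is the loop
 \begin{align*}
 |\gamma|^{n/p}=\cos\Big(\frac np\arg\gamma\Big)~,
 \end{align*}
 which begins and ends at the origin. Near either end, the image of $F_h$ is the graph of $\nabla v$ over a punctured ball in a Lagrangian plane, where $v$ is radial and $|D^jv|=O(|x|^{3+\frac1p-j})$ for $0\leq j\leq3$.

 Replace $v$ by $\chi(|x|/\varepsilon)\,v$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Filling in the two punctures gives a smooth Lagrangian immersion of $\BS^n$. Its second fundamental form stays bounded on the modified region as $\varepsilon\to0$. Hence its energy tends to $\CW(F_h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ex}]
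 Lagrangian isotopies preserve $N$. The profile curve of $\Lambda_{n,a}$ is star-shaped and symmetric about the origin, so deforming it radially to a circle gives a Lagrangian isotopy from $\Lambda_{n,a}$ to $\Lambda_n$. The first assertion now follows from Theorem \ref{thm_main}. The second follows from Theorem \ref{thm_zero}, since the Whitney sphere is smooth.
\end{proof}

\begin{rmk}
 The expression \eqref{Phi2} is also positive for $n=2$. In that dimension, the proof of Theorem \ref{thm_main} recovers Theorem \ref{thm_LY}, and covers the non-orientable surfaces with $N\geq3$ as well.
\end{rmk}

\subsection{Small Maslov number}\label{sec_small}

When $N<n$, we have $aT+S(a)\geq\frac Nnf(a)$, and the same argument gives
\begin{align*}
 \CW(F)\geq\frac Nn\,W_n~.
\end{align*}
For example, every closed, oriented Lagrangian in $\BC^3$ has $\CW\geq\frac43|\BS^3|$, which improves Chen's bound. We do not expect this estimate to be sharp, because the slices of $\Lambda_{n,a}$ return to their initial position only after the angle has increased by $n\pi$.

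Two questions are left open. The first is whether $\CW\geq W_n$ holds with no assumption on the Maslov class. The second is whether $f$ has only one minimum point when $n\geq5$, which would make the minimizer in Theorem \ref{thm_main} (ii) unique up to similarity.

\end{document}
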